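# Exceptional Dehn surgeries on rational closures of tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-bridge knot is a union of two rational tangles, and Brittenham and Wu showed that a hyperbolic one can have an exceptional surgery only if it has a continued fraction of length two. We prove that this remains true when one of the two tangles is replaced by an arbitrary 2-string tangle. If that tangle is not rational, the knots with exceptional surgeries lie in a universally bounded number of twist families.

## 1. Introduction

Let $K$ be a hyperbolic knot in $S^3$, and let $K(\gamma)$ be the result of surgery along a non-meridional slope $\gamma$. The surgery is *exceptional* if $K(\gamma)$ is not hyperbolic. By geometrization, this means that $K(\gamma)$ is reducible, toroidal, or small Seifert fibered.

Write $[b_1,b_2]=1/(b_1-1/b_2)$. Brittenham and Wu [BW, Theorem 1.1] proved that a hyperbolic 2-bridge knot has an exceptional surgery if and only if it is some $K_{[b_1,b_2]}$, and they listed the slopes. The classification has since been extended to arborescent and alternating knots [Wu2, Wu3, Me, IM], and exceptional surgeries have been excluded for highly twisted knots [FP]. In each of these results the whole knot must have a special form. For certain particular tangles, there are also essential laminations which survive surgery on the closures [Br, Wu4]. Our aim is to show that the restriction found in [BW] holds for the rational closures of every tangle.

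A *tangle* $T=(B,t)$ is a 3-ball with two disjoint properly embedded arcs. A *slope* on $T$ is an isotopy class of simple closed curves in $\partial B-\partial t$ separating the four endpoints into pairs. A choice of *coordinates* identifies the slopes with $\mathbb Q\cup\{\infty\}$, where $\infty=1/0$, and two choices differ by an element of $PGL_2(\mathbb Z)$. Put $\Delta(p/q,p'/q')=|pq'-p'q|$. Two slopes are *adjacent* if $\Delta=1$. This defines the Farey graph, whose metric is denoted by $d$.

The *closure* $T(r)$ is obtained by gluing to $T$ the rational tangle whose strings are separated by a disk of boundary slope $r$. The closures with $r$ adjacent to a fixed slope differ by twisting two strands, and form a *twist family*.

**Theorem 1.1.** *There is an absolute constant $C$ such that every tangle $T$ has coordinates in which the following hold for all hyperbolic knots $K=T(r)$.*

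*(1) If $r$ is not of the form $b_0+[b_1,b_2]$ with $b_i\in\mathbb Z$, then $K$ has no exceptional surgery.*

*(2) If $T$ is not rational and $K$ has an exceptional surgery, then $r$ is adjacent to a slope $s$ of denominator at most $3$. In particular, $r=b_0+[b_1,b_2]$ with $1\le |b_1|\le3$.*

*(3) The slope $s$ in (2) can be taken from a set of at most $C$ slopes which depends only on $T$.*

For rational $T$, part (1) is [BW, Theorem 1.1(1)], which we use for that case. Its converse then holds, so (1) is best possible. By (3), the two-parameter family of [BW] occurs for no other tangle. Infinite twist families do occur: the genus one pretzel knots $P(3,3,2n+1)$, $n\geq 1$, all have toroidal surgeries. For non-rational $T$ the theorem gives necessary conditions only, and we do not know whether the number 3 in (2) is optimal; see Remark 6.2.

The theorem has a consequence which does not mention coordinates.

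**Corollary 1.2.** *Let $K$ be a hyperbolic knot with an exceptional surgery, and let $K'$ be obtained from $K$ by replacing a rational tangle of slope $r$ with one of slope $r'$. If $K'$ is a hyperbolic knot with an exceptional surgery, or is the trivial knot, then $d(r,r')\le6$. In the first case the bound is attained.*

In the main case the Conway sphere is totally geodesic in a hyperbolic structure on $B-t$, and $\infty$ will be its shortest slope. An exceptional surgery provides a singular surface of small area, as in the work of Agol [Ag] and Lackenby [La1]. We find in it a disk, mapped into the rational tangle, whose boundary is short.

This strategy is that of Lackenby's theorem on attaching handlebodies [La2], which builds on [HWZ] and on Basmajian's collars [Ba2]. That theorem does not apply here. The tangle space may be a handlebody, and once the strings are made into cusps the boundary has no collar of positive width. We also need constants good enough to reach the exact bound of [BW]. To deal with both points, we cut the surface wherever it can be pushed into a cusp, and estimate the area of the pieces directly.

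## 2. Toroidal or hyperbolic tangles

Let $N$ be the exterior of $t$ in $B$. It is irreducible, and $\partial N=S\cup A_1\cup A_2$, where $S$ is a four-holed sphere and the $A_i$ are annuli around the strings. Call $T$ *toroidal* if $N$ contains an incompressible torus. Call it *hyperbolic* if $N-(A_1\cup A_2)$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. The first lemma is a standard consequence of Thurston's hyperbolization theorem for Haken manifolds [Th].

**Lemma 2.1.** *Every tangle is rational, toroidal, or hyperbolic.*

*Proof.* Suppose $T$ is neither rational nor toroidal. Then it has no local knot. A compressing disk for $S$ would separate two unknotted strings, so $S$ is incompressible.

Let $A\subset N$ be an incompressible annulus with $\partial A\subset S$. Linking with $t$ modulo 2 shows that its boundary curves are both peripheral in $S$ or both non-peripheral. If they are parallel in $S$, then $A$ cuts off from $N$ a knot exterior whose meridian is the core of $A$. This must be a solid torus, so $A$ is parallel into $S$. Otherwise they surround different endpoints. Then $A$ cuts off from $B$ a ball containing one unknotted string, and is parallel to some $A_i$.

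It follows that the double of $N$ along $S$ is irreducible and atoroidal. If it were Seifert fibered, $S$ would be horizontal and $\pi_1S$ would have index two in $\pi_1N$. This is impossible because meridians generate $H_1(N)$. Hence the double is hyperbolic, and its reflection makes $S$ totally geodesic. ∎

**Lemma 2.2.** *If $T$ is toroidal, there is a slope $s$ such that $\Delta(r,s)\le1$ whenever $T(r)$ is a hyperbolic or trivial knot.*

*Proof.* Let $Y$ be the double cover of $B$ branched over $t$. The double cover of $S^3$ branched over $T(r)$ is the Dehn filling $Y(r)$, and this correspondence of slopes preserves $\Delta$.

Suppose first that $T$ has a local knot, and let $T_0$, with cover $Y_0$, be the result of removing it. For the slopes in question $T_0(r)$ is trivial, so $Y_0(r)=S^3$. Nontrivial surgery on a nontrivial knot never gives $S^3$ [GL]. So either there is at most one such $r$, or $Y_0$ is a solid torus and all such $r$ are adjacent to its meridian.

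Now suppose there is no local knot. Then $T$ is a prime tangle, so $Y$ is irreducible [Li, Theorem 5]. An incompressible torus $\Theta\subset N$ bounds a nontrivial knot exterior $E\subset N$. Its preimage $\widetilde\Theta$ is incompressible in $Y$. Otherwise the equivariant loop theorem [MY] gives a compressing disk for $\Theta$ meeting $t$ exactly once, and compression exhibits a local knot. If a component of $\widetilde\Theta$ were parallel to $\partial Y$, the connected preimage of $B-\operatorname{Int}E$ would be $T^2\times I$. This is impossible, since the covering involution would act as $-1$ on the homology of one boundary torus and as $+1$ on that of the other.

By [CGLS, Theorem 2.4.3] and [Wu1], a closed essential surface in $Y$ determines a slope $s$ such that the surface stays incompressible in $Y(r)$ whenever $\Delta(r,s)>1$. Apply this to a component of $\widetilde\Theta$. If $T(r)$ is a hyperbolic or trivial knot, then $\Theta$ is compressible or boundary parallel in its exterior. Thus $\Theta$ has a compressing disk meeting the knot at most once. Lifting this disk shows that every component of $\widetilde\Theta$ compresses in $Y(r)$. ∎

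## 3. Compressing loops in a rational tangle space

The exterior of a knot $K=T(r)$ is $X=N\cup_SH$, where $H$ is the exterior of the rational tangle. This is a genus two handlebody, with boundary $S\cup A_1'\cup A_2'$. Let $m$ be the union of the cores of the annuli $A_i'$. Write $a_s$ for the curve of slope $s$ on $S$. The *seams* of slope $s$ are the two arcs in $S-a_s$ which join the boundary circles in pairs.

A *compressing loop* is a loop on $\partial H$, not necessarily simple, which is essential in $\partial H$ and null-homotopic in $H$. We estimate its crossing numbers with Whitehead graphs, in the manner of [CM].

**Lemma 3.1.** *Let $r,r_1,r_2$ be mutually adjacent. Let $s$ be a slope such that the numbers $q_i=\Delta(s,r_i)$ satisfy $q_1\le q_2$ and $\Delta(s,r)=q_1+q_2$. If a compressing loop crosses $a_s$ exactly $k$ times and $m$ exactly $j$ times, then $k\ge2q_1$. If $0<q_1<q_2$, then also $k+j\ge2q_1+2$.*

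*Proof.* We may assume $q_1>0$. Put $q=q_1+q_2$. The bridge disks $D_1,D_2\subset H$ of the two strings meet $S$ in the seams of slope $r$. They cut $H$ into a ball with four disks $D_i^\pm$ on its boundary.

Regard $\operatorname{Int}S$ as the quotient of $\mathbb R^2-\mathbb Z^2$ by the half turns about lattice points, with $r,r_1,r_2$ in the directions $(1,0),(0,1),(1,1)$. Then $a_s$ is the image of the lines $qu-q_1v\in\mathbb Z+\frac12$. Cutting along the seams gives the strip $0\le v\le1$ modulo $u\mapsto u+2$. The disks $D_1^\pm$ correspond to the intervals $[0,1]$ and $[1,2]$ on its lower edge, and the $D_2^\pm$ to those on its upper edge. Each of the $2q$ arcs of $a_s$ moves $q_1/q$ to the right as it crosses the strip. Therefore the arcs of $a_s\cup m$ join the four disks like the edges of a tetrahedron. The three pairs of opposite edges have multiplicities $q_1$, $q_2$ and $1$, the last pair coming from $m$.

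The universal cover $\widetilde H$ is a union of copies of the ball, indexed by the vertices of a 4-valent tree. Its boundary is a sphere with the Cantor set of ends removed. No arc returns to the disk from which it starts, so each lift of a component of $a_s\cup m$ follows a line in the tree.

A compressing loop lifts to an essential loop on $\partial\widetilde H$. In general position, this contains an essential simple closed subcurve, which divides the ends into two nonempty open sets. Color them black and white. Every lift of $a_s$ or $m$ with ends of different colors is crossed by the loop.

Call a directed edge of the tree *pure* if all ends beyond it have one color. A non-backtracking path of impure edges is finite, since the two sets are open. There are two cases.

CASE 1. *Some edge is impure in both directions.*

Extend it to a maximal impure path in each direction. We reach two vertices, at each of which the three onward edges are pure and not all of one color. At such a vertex, the pairs of onward edges with different colors form two sides of a face of the tetrahedron. These account for at least $q_1$ lifts of $a_s$, and at least $q_1+1$ lifts of $a_s\cup m$. The lifts counted at one vertex do not pass through the other, so both inequalities follow.

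CASE 2. *Every edge is pure in at least one direction.*

Following impure edges, we reach a vertex whose four outgoing edges are pure. The pairs with different colors form either the three edges at a vertex of the tetrahedron, or two pairs of opposite edges. In the first situation $k\ge q_1+q_2$ and $j\ge1$. In the second, $k\ge2q_1$ and $k+j\ge2q_1+2$. ∎

## 4. Basmajian's shadows, and lengths on the Conway sphere

In this section and the next, $T$ is hyperbolic. The universal cover of $N-(A_1\cup A_2)$ is a convex subset of $\mathbb H^3$ bounded by disjoint planes. Each plane covers $\operatorname{Int}S$, which has area $4\pi$. Two of these planes either have a common perpendicular, or are tangent at a cusp belonging to some $A_i$.

Fix a boundary plane $\Pi$. The *shadow* of another boundary plane is its orthogonal projection to $\Pi$. Different planes have disjoint shadows [Ba1]. A plane at distance $\delta>0$ has as shadow a disk of radius $\rho$, where
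$$e^{-\rho}=\tanh(\delta/2).$$
For a plane tangent to $\Pi$ at a cusp of $A_i$, put that cusp at infinity in the upper half space, with the meridian acting as a unit translation. The two planes are then vertical. Call the Euclidean distance between them $1/c_i$. The shadow is the part of $\Pi$ above height $1/c_i$, and it covers a cusp neighborhood in $S$ of area and boundary length $c_i$. Put $c=\max(c_1,c_2)$.

The next lemma is the packing argument of [KM, Ba2], with the cusps included.

**Lemma 4.1.** *We have $c\le2\pi$, and the radius of every disk shadow satisfies $\cosh\rho\le2-c/(2\pi)$.*

*Proof.* No nontrivial covering transformation preserves or interchanges two planes with a common perpendicular, since it would fix the midpoint. So the two ends of the perpendicular give two disjoint embedded disks of radius $\rho$ in $S$. These miss the two cusp neighborhoods of area $c$. Hence $4\pi(\cosh\rho-1)+2c\le4\pi$. ∎

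For distinct cusp points $\xi,\xi'$ of $\Pi$, define $\lambda(\xi,\xi')$ by letting $2\log\lambda(\xi,\xi')$ be the distance between the horocycles at $\xi$ and $\xi'$ which cover curves of length 1. We use three facts from [Pe].

- In an ideal quadrilateral, these $\lambda$-lengths satisfy Ptolemy's relation.
- In an ideal triangle with $\lambda$-lengths $\lambda_1,\lambda_2,\lambda_3$, the horocyclic arc opposite the first side has length $\lambda_1/(\lambda_2\lambda_3)$.
- The $\lambda$-lengths of an ideal triangulation determine the marked hyperbolic structure continuously.

A hyperbolic four-punctured sphere has a group $\mathbb Z_2\times\mathbb Z_2$ of isometries which preserves all slopes and is transitive on the cusps. Thus the two seams of a slope have the same $\lambda$-length.

*Choose coordinates so that the seams of slope $\infty$ have the least $\lambda$-length, $x$, and those of slope $0$ have the least $\lambda$-length among integral slopes.* Let $y_n$ be the $\lambda$-length for slope $n$, and put
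$$y=y_0,\qquad z=\min(y_1,y_{-1}),\qquad \mu=\frac{y+\sqrt{x^2+y^2}}{x}.$$
Then $x\le y\le z$ and $\mu\ge1+\sqrt2$. Let $a$ be the closed geodesic of slope $\infty$.

**Lemma 4.2.** *The following inequalities hold:*
$$y_ny_{n+1}\ge yz,\quad z^2\le x^2+y^2,\quad 2<x<4,\quad y\ge2\sqrt2,\quad yz\ge3x,\quad c\le z.$$

*Proof.* Ptolemy's relation gives $y_{n-1}y_{n+1}=x^2+y_n^2$. So $\log y_n$ is convex in $n$, and the first two inequalities follow.

Adding up a horocycle in the triangulation by seams of $\lambda$-lengths $x,y,z$ gives $x^2+y^2+z^2=xyz$. Hence $yz\ge3x$, and
$$x=\frac{x^2}{yz}+\frac yz+\frac zy\le2+\sqrt2.$$
The discriminant in $z$ gives $x^2y^2\ge4(x^2+y^2)$, so $x>2$ and $y^2\ge8$.

For one of the three slopes of this triangulation, each seam joins the two ends of a string. Lift the seam at $A_i$, of $\lambda$-length $\lambda\le z$, to the geodesic from infinity to $0$ in the normalization above. The plane tangent to $\Pi$ at $0$ is a hemisphere of diameter $c_i/\lambda^2$. It lies between two vertical planes at distance $1/c_i$, so $c_i\le\lambda$. ∎

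**Lemma 4.3.** *Suppose exactly $k$ lifts of $a$ separate the cusp points $\xi,\xi'$ of $\Pi$. If $k\ge1$ then $\lambda(\xi,\xi')\ge y$, and if $k\ge2$ then*
$$\lambda(\xi,\xi')\ge\frac{2yz}{x}\,\mu^{k-2}.$$
*A loop in $S$ having geometric intersection number $k$ with $a$ has length at least $2k\log\mu$.*

*Proof.* Call the lifts of the geodesic seams of slope $\infty$ *edges*. They cut $\Pi$ into strips, each containing one lift of $a$. A strip has two rims, which are chains of edges. Their vertices $u_i$ and $v_i$ can be numbered so that $\lambda(u_i,v_j)=y_{j-i}$.

For an edge $e=vv'$ not ending at $\xi$, put $\Lambda(\xi,e)=\lambda(\xi,v)\lambda(\xi,v')$. When $\xi$ is at infinity, with unit translation, $e$ has Euclidean diameter $x/\Lambda(\xi,e)$. Since $e$ does not cross its translates, $\Lambda(\xi,e)\ge x$. Also $\Lambda(\xi,e)\ge\Lambda(\xi,e')$ if $e'$ separates $\xi$ from $e$.

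Suppose $e'=u_0u_1$ separates $\xi$ from a strip, and $e=v_nv_{n+1}$ lies on the other rim. Put $\lambda_i=\lambda(\xi,u_i)$. By Ptolemy's relation and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
\Lambda(\xi,e)&=x^{-2}(\lambda_0y_{n-1}+\lambda_1y_n)(\lambda_0y_n+\lambda_1y_{n+1})\\
&\ge x^{-2}\lambda_0\lambda_1\big(y_n+\sqrt{y_{n-1}y_{n+1}}\big)^2\ \ge\ \mu^2\Lambda(\xi,e').
\end{aligned}\tag{4.1}
$$

We claim that if $i\ge1$ lifts of $a$ separate $\xi$ from an edge $e$, then
$$\Lambda(\xi,e)\ge yz\,\mu^{2(i-1)}.\tag{4.2}$$
Consider the strip of the first of these lifts, and let $e_1$ be the edge on its far rim leading to $e$. If $\xi$ is a vertex of this strip, then $\Lambda(\xi,e_1)=y_ny_{n+1}\ge yz$ for some $n$. If not, (4.1) and Lemma 4.2 give
$$\Lambda(\xi,e_1)\ge x\mu^2\ge(y+z)^2/x\ge yz.$$
Each further lift contributes a factor $\mu^2$, by (4.1) and monotonicity. This proves the claim.

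For any edge $e$ separating $\xi$ from $\xi'$, Ptolemy's relation gives
$$x\,\lambda(\xi,\xi')\ge2\sqrt{\Lambda(\xi,e)\Lambda(\xi',e)}.$$
If $k\ge2$, take $e$ between the first two lifts and apply (4.2) on both sides. Suppose $k=1$. If both points are vertices of the strip of that lift, then $\lambda(\xi,\xi')$ is some $y_n\ge y$. Otherwise take $e$ on a rim, separating one of the points from the strip. This gives $\lambda(\xi,\xi')\ge2\sqrt{yz/x}\ge y$.

Finally, let $g$ be the covering transformation of a loop of length $\ell$ and intersection number $k\geq1$. At least $nk$ lifts of $a$ separate $\xi$ from $g^n\xi$, while $2\log\lambda(\xi,g^n\xi)\le n\ell+O(1)$. Now let $n\to\infty$. ∎

We will also use shadows one dimension lower. Let $\Sigma$ be a hyperbolic surface with geodesic boundary, made by gluing finitely many right-angled hexagons along alternate sides. Some of these alternate sides may instead degenerate to ideal vertices, which become spikes of $\Sigma$.

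For a component $\alpha$ of $\partial\Sigma$, let $w(\alpha)$ be the area of the set of points having a nearest boundary point on $\alpha$. If $\alpha$ is closed, let $\ell(\alpha)$ be its length. If $\alpha$ is a line, remove at each end the ray along which the spike has horocyclic width less than 1, and let $\ell(\alpha)$ be the length of the rest. (The two rays are disjoint, being the projections of two boundary lines in the universal cover.)

**Lemma 4.4.** *Let $(\rho_0,\kappa)$ be $(1.32,\,0.37)$ or $(1.11,\,0.433)$. Suppose that any two boundary lines of $\widetilde\Sigma$ joined by a lift of an embedded arc are either asymptotic, or at a distance $\delta$ with $\tanh(\delta/2)\ge e^{-\rho_0}$. Then $w(\alpha)\ge\kappa\ell(\alpha)$ if $\alpha$ is closed, and $w(\alpha)\ge\pi/3+\kappa\ell(\alpha)$ if $\alpha$ is a line.*

*Proof.* Lift $\alpha$ to $\widetilde\Sigma$ and parametrize it by arc length $u$. Let $\nu(u)$ be the distance for which $\alpha$ remains a nearest boundary line along the normal at $u$, and put $\tau=\tanh\nu$. Then
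$$w(\alpha)=\int\sinh\nu\,du=\int\frac{\tau}{\sqrt{1-\tau^2}}\,du,$$
where the integral is over one period if $\alpha$ is closed.

Each normal segment ends on the bisector between $\alpha$ and another boundary line $\beta$, which we call a *neighbor*. The two shortest segments from that point to $\alpha$ and $\beta$ project to an embedded arc, so the hypothesis applies to neighbors. The equation of the bisector is $\tanh\nu=\tau_\beta(u)$, where
$$\tau_\beta(u)=e^{-\rho}\cosh(u-u_\beta)\qquad\text{or}\qquad\tau_\beta(u)=\tfrac12e^{\pm(u-u_\beta)}.$$
In the first case $\beta$ projects onto the interval $|u-u_\beta|<\rho$, and $\rho\le\rho_0$. In the second, $\beta$ is asymptotic to $\alpha$ and projects onto the ray $\pm(u-u_\beta)<0$, which is one of the removed rays.

These projections are pairwise disjoint, and $\tau_\beta\ge\frac12$ outside the projection of $\beta$. Therefore $\tau\ge\min(\frac12,\tau_\beta)$ on the projection of a neighbor $\beta$, and $\tau\ge\frac12$ elsewhere. In particular, each removed ray contributes at least
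$$\int_0^{1/2}\frac{d\tau}{\sqrt{1-\tau^2}}=\frac\pi6.$$

In a bounded projection, at distance $v\le\rho$ from the nearer end,
$$\tau_\beta=\tfrac12(e^{-v}+e^{v-2\rho})\ge e^{-\rho_0}\cosh(\rho_0-v).$$
The right side decreases on $[0,\rho_0]$. So the mean of $\tau$ on the projection is at least
$$\frac1{\rho_0}\int_0^{\rho_0}\min\big(\tfrac12,e^{-\rho_0}\cosh v\big)\,dv=\frac{e^{-\rho_0}\sinh v_0+(\rho_0-v_0)/2}{\rho_0},$$
where $\cosh v_0=e^{\rho_0}/2$. This exceeds $0.35$ for $\rho_0=1.32$, and $0.398$ for $\rho_0=1.11$. The same bounds then hold for the mean over the whole part of $\alpha$ measured by $\ell(\alpha)$. The function $\tau/\sqrt{1-\tau^2}$ is increasing and convex, and its values at these two numbers exceed $0.37$ and $0.433$. Jensen's inequality finishes the proof. ∎

## 5. The singular surfaces of Agol and Lackenby

Let $F$ be a compact connected orientable surface. Call a map $f:(F,\partial F)\to(X,\partial X)$ *essential* if it has the following two properties. Every simple closed curve whose image is null-homotopic bounds a disk in $F$. Every properly embedded arc whose image is homotopic into $\partial X$, rel endpoints, cuts off a disk from $F$.

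The next lemma is the topological part of the arguments in [Ag, La1]. We prove it in the form we need.

**Lemma 5.1.** *Suppose $K$ is trivial, or is hyperbolic and has an exceptional surgery. Then there is an essential map $f:F\to X$ and an integer $n\ge1$ such that $-\chi(F)\le n$, and at least $n$ components of $\partial F$ are not mapped to multiples of the meridian.*

*Proof.* For the trivial knot take a spanning disk. Otherwise let $M=K(\gamma)=X\cup V$ be exceptional. If $M$ is reducible, a reducing sphere meeting $V$ minimally gives an incompressible, $\partial$-incompressible planar surface of slope $\gamma$. Such an orientable surface is essential in the above sense [La1, Lemma 2.3].

Assume then that $M$ is irreducible. By geometrization, $\pi_1M$ is finite or contains $\mathbb Z^2$. Let $Z$ be the image of $\pi_1V$ in $\pi_1M$. Choose $g:(G,\partial G)\to(M,\partial V)$ as follows.

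(a) If $Z$ is finite, $G$ is a disk whose boundary is not a multiple of $\gamma$.

(b) If $Z$ is infinite and not malnormal, $G$ is an annulus whose boundary curves are nontrivial in $\pi_1M$, and whose spanning arc is not homotopic into $V$ rel endpoints.

(c) Otherwise $G$ is a torus and $g$ is $\pi_1$-injective.

We may suppose that $n$ disjoint disks in $\operatorname{Int}G$ are mapped into $V$, and that the remaining surface $F$ is mapped into $X$. Minimize $n$ over all such maps. Then $n\ge1$, because $\pi_1\partial X$ injects into $\pi_1X$, is malnormal, and contains a conjugate of every subgroup $\mathbb Z^2$. By minimality the boundaries of the disks are nonzero multiples of $\gamma$. Also $-\chi(F)=n-\chi(G)\le n$.

A simple closed curve of $F$ which is null-homotopic in $X$ bounds a disk in $G$. By minimality this disk lies in $F$.

Suppose an arc which does not cut off a disk from $F$ is homotopic into $\partial X$. Homotope a band around it into $\partial X$. If the arc joins one of the $n$ disks to another, or to $\partial G$, we merge the two along the band and reduce $n$. It cannot join two components of $\partial G$, by (b). So its ends lie on one component of $\partial F$.

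Suppose the arc, together with part of that component, cuts off a disk $E$ of $G$ on the side of $F$. Then $E$ contains some of the $n$ disks. If $g(\partial E)$ is a multiple of $\gamma$, remap $E$ into $V$ and merge as before. If not, $Z$ is finite, and $g|_E$ is a map of type (a) with smaller $n$.

In the remaining case, the band and one of the disks form an essential annulus in $G$ which is mapped into $V$. In (b), removing it leaves two annuli with fewer disks, and at least one of them is of type (b). In (c), the group $g_*\pi_1G\cong\mathbb Z^2$ meets a conjugate of $Z$ nontrivially, so by malnormality it lies in a cyclic group. Every case is contradictory, so $g|_F$ is essential. ∎

Homotope the components of $\partial F$ which are multiples of the meridian into $\operatorname{Int}A_1'$, and make the others transverse to all meridians. From now on $f|_{\partial F}$ is fixed.

For $f$ transverse to $S$, put $F_N=f^{-1}(N)$ and $F_H=f^{-1}(H)$. The components of $f^{-1}(S)$ are called *sides*. The components of $\partial F\cap F_N$ are called *corners*, and each runs across some $A_i$. An embedded arc in $F_N$ with its ends on sides is *essential* unless it cuts off a disk containing no corner. A lift of the image of any arc with ends on sides runs between boundary planes, and we say that the arc *joins* these planes.

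**Lemma 5.2.** *The map $f$ can be homotoped so that*

*(1) no side is null-homotopic in $S$, or homotopic rel endpoints into $\partial S$;*

*(2) every essential arc in $F_N$ joins two distinct planes.*

*Proof.* For sides which are arcs, (1) is automatic. If $F$ is a spanning disk, the ends of such a side lie on different components of $\partial S$. Otherwise a side violating (1) would be parallel to an arc of $\partial F$. Since $\partial X$ is incompressible, that arc would be homotopic in $\partial X$ into a meridian, although it is transverse to the meridians.

A closed side violating (1) bounds a disk in $F$. As $X$ is aspherical, we can homotope this disk into $S$ and push it off. So maps satisfying (1) exist. For these maps every disk component of $F_N$ has a corner, because $S$ is incompressible in $N$. Hence $\chi(F_N)$ is bounded above. Maximize it, and then minimize the number of components of $F_N$.

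An essential arc joining a plane to itself is homotopic in $N$ into $S$. Pushing a band around it into $H$ cuts $F_N$ along the arc, and raises $\chi(F_N)$ by one. If the arc spans an annulus without corners, remove the resulting disk as above. This restores $\chi(F_N)$ and leaves fewer components, a contradiction.

In every other case $F_N$ still has no disk component without corners. To restore (1), push off the maximal disks $E\subset F$ bounded by offending sides. Each has $\chi(E\cap F_N)\le0$, and $E\cap F_N$ is replaced by $E$ or by the empty set. Thus $\chi(F_N)$ does not decrease in this step, which contradicts its maximality. ∎

## 6. Short compressing loops, and the proof of Theorem 1.1

For a path $\alpha$ in $S$ with ends on $\partial S$, let $\lambda(\alpha)$ be the $\lambda$-length between the cusp points determined by a lift, or $0$ if these coincide. Write $\log^+=\max(0,\log)$.

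**Lemma 6.1.** *Suppose $T$ is hyperbolic, and $K=T(r)$ is either trivial or hyperbolic with an exceptional surgery. Put $\kappa=0.433$ if $c\ge2$, and $\kappa=0.37$ if $c<2$. Then there is a compressing loop of one of the following kinds.*

*(1) It lies in $S$ and has length at most $2\pi/\kappa$.*

*(2) It consists of paths $\alpha_1,\dots,\alpha_l$ in $S$ with ends on $\partial S$, joined cyclically by paths in $A_1'\cup A_2'$ which each cross $m$ at most once, and*
$$\sum_{i=1}^l\Big(\frac\pi3+2\kappa\log^+\frac{\lambda(\alpha_i)}c\Big)\le2\pi.$$

*Proof.* Take $f$ as in Lemmas 5.1 and 5.2. We first straighten $F_N$.

Let $Q$ be a component of $F_N$, with $j(Q)$ corners. A corner joins two distinct tangent planes. So $Q$ is not a disk with at most one corner. If it were a disk with two corners, both would lie at the unique point of tangency of two planes, contrary to Lemma 5.2(1). If $Q$ is an annulus without corners, its core preserves two distinct planes, by Lemma 5.2(2). The core is then parabolic, so the sides of $Q$ are nonzero multiples of meridians. We set these annuli aside. Every other component has $j(Q)-2\chi(Q)>0$.

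In such a component, take a maximal family $\mathcal A$ of disjoint, pairwise non-parallel essential arcs which join tangent planes, counting the corners as members. Add further disjoint essential arcs to cut $Q$ into $j(Q)-2\chi(Q)$ hexagons. By Lemma 5.2(2), a lift of a hexagon determines three distinct boundary planes. These bound disjoint half spaces, so some plane is orthogonal to all three. That plane contains a right-angled hexagon whose sides are alternately common perpendiculars and segments in the three planes. For the arcs of $\mathcal A$, and only for those, the perpendicular degenerates to an ideal vertex.

Glue these hexagons along the perpendiculars. We get a surface $\Sigma$ as in Section 4, possibly disconnected, which is homeomorphic to $Q$ with the arcs of $\mathcal A$ removed. It comes with a length non-increasing map to $N$, taking each boundary line of $\widetilde\Sigma$ into the corresponding plane.

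Consider an embedded arc in $\Sigma$ whose lift joins two distinct non-asymptotic boundary lines. It is essential in $Q$, disjoint from $\mathcal A$, and parallel to no member of $\mathcal A$. By Lemma 5.2(2) and the maximality of $\mathcal A$, it joins planes at positive distance. The two lines are at least as far apart as these planes. Since $\cosh1.32>2$ and $\cosh1.11>2-1/\pi$, Lemma 4.1 shows that Lemma 4.4 applies, with our value of $\kappa$.

A spike of $\Sigma$ is mapped orthogonally to two tangent planes. Hence the two rays removed from a boundary line $\alpha$ are mapped into horodisk shadows. These cover cusp neighborhoods of boundary length at most $c$, so
$$\ell(\alpha)\ge2\log^+\big(\lambda(\alpha)/c\big).\tag{6.1}$$

We now count area. Each side of $Q$ is divided by $\mathcal A$ into components $\alpha$ of $\partial\Sigma$. Define its *weight* to be the sum of the $w(\alpha)$, and give weight zero to the sides of the annuli set aside.

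Let $J$ be the total number of corners, which is also the number of sides that are arcs. Then $\chi(F)=\chi(F_N)+\chi(F_H)-J$. A non-meridional component of $\partial F$ crosses both $A_1$ and $A_2$, so $J\ge2n\ge-2\chi(F)$. Each hexagon has area $\pi$. The total weight is therefore
$$\pi\big(J-2\chi(F_N)\big)=2\pi\chi(F_H)-\pi\big(J+2\chi(F)\big)\le2\pi\chi(F_H).$$
It is positive, and $\chi(F_H)$ is at most the number of disk components of $F_H$. So there is a disk component $P$ whose sides have total weight at most $2\pi$.

The loop $f(\partial P)$ is null-homotopic in $H$. By Lemma 5.2(1), either it is an essential loop in $S$, or it alternates between essential paths in $S$ and paths across the $A_i'$. In both cases it is essential in $\partial H$. It is not a side of an annulus set aside, since meridians have infinite order in $H_1(H)$.

If $\partial P$ is a closed side missed by the families $\mathcal A$, Lemma 4.4 gives (1). Otherwise let the $\alpha_i$ be the images of the boundary lines into which its sides are divided. Lemma 4.4 and (6.1) give (2). ∎

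*Proof of Theorem 1.1.* If $T$ is rational, give it slope $\infty$. Then $T(p/q)$ is the 2-bridge knot $K_{p/q}$, up to mirror image. The set of fractions $b_0+[b_1,b_2]$ is preserved when $p$ is replaced by $\pm p^{\pm1}$ modulo $q$, since inversion interchanges $b_1$ and $b_2$. So (1) follows from [BW, Theorem 1.1(1)] and the classification of 2-bridge knots.

For the other tangles it suffices to prove (2) and (3). Indeed, a fraction of denominator $1$, $2$ or $3$ is $b_0+1/b_1$ with $1\le|b_1|\le3$, and the slopes adjacent to it are the $b_0+[b_1,b_2]$. A slope adjacent to $\infty$ is also adjacent to an integer.

If $T$ is toroidal, take the slope of Lemma 2.2 as $\infty$. Then $r$ is adjacent to $\infty$ or to $0$, which proves (2) and (3). By Lemma 2.1 we may now assume that $T$ is hyperbolic, with the coordinates of Section 4.

Suppose $K=T(p/q)$ has an exceptional surgery. Again we may assume $q\ge2$. Let $r_i=p_i/q_i$ be the Farey parents of $r=p/q$, so that $p=p_1+p_2$, $q=q_1+q_2$ and $1\le q_1\le q_2$. We show that $s=r_1$ has the required properties.

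For (2), put
$$(\theta,\eta)=(3/4,\,1/7)\ \text{ if }c\ge2,\qquad(\theta,\eta)=(0.65,\,0.55)\ \text{ if }c<2.$$
In both cases
$$\eta\le\theta\le2\kappa\log(1+\sqrt2)\le2\kappa\log\mu,\qquad4\theta+\eta\ge22/7>\pi.$$
We claim that a path $\alpha$ whose geodesic representative crosses $a$ exactly $k$ times (with $k=0$ if $\alpha$ is inessential) satisfies
$$\frac\pi3+2\kappa\log^+\frac{\lambda(\alpha)}c\ge\theta k+\eta.\tag{6.2}$$

CASE 1. $c\ge2$.

For $k\le1$, use $\pi/3>\theta+\eta$. For $k\ge2$, Lemma 4.3 and $c\le z$ give $\lambda(\alpha)/c\ge2\mu^{k-2}$. Since $\theta\le2\kappa\log\mu$, it remains only to note that
$$\pi/3+0.866\log2>1.647>2\theta+\eta.$$

CASE 2. $c<2$.

For $k=0$, use $\pi/3>\eta$. For $k=1$, Lemmas 4.2 and 4.3 give $\lambda(\alpha)/c\ge\sqrt2$, and $\pi/3+0.37\log2>1.3>\theta+\eta$. For $k\ge2$ they give $\lambda(\alpha)/c\ge3\mu^{k-2}$, and
$$\pi/3+0.74\log3>1.86>2\theta+\eta.$$

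This proves (6.2). Take the loop of Lemma 6.1 and straighten its parts in $S$. Suppose it then crosses $a$ exactly $k$ times and $m$ exactly $j$ times. For a loop of the second kind, $j\le l$, so (6.2) gives $\theta k+\eta j\le2\pi$. For a loop of the first kind, $j=0$, and the same inequality follows from Lemma 4.3.

If $q_1\ge4$, then $q_1<q_2$ because they are coprime. Lemma 3.1 now gives
$$2\pi\ge(\theta-\eta)k+\eta(k+j)\ge2(\theta q_1+\eta)>2\pi.$$
This contradiction shows that $q_1\le3$, and proves (2).

For (3), all bounds below are independent of $T$ and $r$. The loop of Lemma 6.1 either has length less than $17$, or has at most six parts $\alpha_i$, each with $\lambda(\alpha_i)\le2\pi e^9$. Since $q_1\ge1$, Lemma 3.1 shows that it still crosses $a$ after straightening. Lemma 4.3, together with $\mu\ge y/2$, then bounds $y$ from above.

We have $2<x\le y\le z\le\sqrt2\,y$, so the marked hyperbolic structure on $S$ lies in a fixed compact set. The closed geodesic $a_0$ therefore has a collar of definite width. Being simple, it also misses the cusp neighborhoods of boundary length 1. Hence the straightened loop crosses $a_0$ a bounded number of times.

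Since $|p|=|p_1|+|p_2|$, Lemma 3.1 applied to the slope $0$ bounds $\min(|p_1|,|p_2|)$. The relations $|p_1q_2-p_2q_1|=1$ and $q_1\le q_2$ give $|p_1|\le|p_2|+1$. Thus both $|p_1|$ and $q_1$ are bounded, and (3) follows. ∎

*Proof of Corollary 1.2.* Write $K=T(r)$ and $K'=T(r')$. A slope $b_0+[b_1,b_2]$ is within distance 3 of $\infty$, so the first case follows from Theorem 1.1(1).

Suppose $K'$ is trivial. If $T$ is rational, then $r'$ is an integer. Otherwise the proof of Theorem 1.1(2) applies to $r'$, because Lemmas 2.2 and 6.1 allow the trivial knot. So again $d(r',\infty)\le3$.

For sharpness, let $T$ be rational of slope $\infty$, and take $r=2/5$ and $r'=17/5$. Both closures are the figure eight knot. A shortest path from $r$ to $r'$ through $\infty$ has length 6. A path avoiding $\infty$ must pass through $1$, $2$ and $3$, and so has length at least $2+2+2$. ∎

**Remark 6.2.** The bound on the denominator in Theorem 1.1(2) cannot be lowered to 0. By [Wu3], the Montesinos tangle with fractions $-1/2$ and $1/3$ has two different twist families which each contain infinitely many hyperbolic knots with toroidal surgeries. These are the families with third fraction $1/n$ and $1/(6+1/n)$. We have not been able to decide whether the bound can be lowered to 1. If it can, then the 2-bridge knots of [BW] are the only hyperbolic knots $T(r)$ with $d(r,\infty)\ge3$ which have exceptional surgeries.
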